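\documentclass[11pt,twoside]{article}
\usepackage{a4wide,amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\qed}{\quad\textbf{q.e.d.}}

\title{Smooth actions on spheres with prescribed fixed point dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent We extend the existence theorem of Madsen, Thomas and Wall from free to non-free actions on spheres. Under a gap hypothesis, a multiple of a dimension function is realized by a smooth action as soon as it is realized by representations on an explicit family of subgroups. We determine the finite simple groups which act with rank one isotropy in this stable sense. The symmetric group $S_5$ does not. Nevertheless we construct a smooth action of $S_5$ with cyclic isotropy groups on a homotopy 17-sphere, which answers a question of Hambleton, Pamuk and Yal\c c\i n.
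\end{abstract}

\section{Introduction}
Throughout, groups are finite, actions on manifolds are smooth, and a sphere is a closed smooth manifold homotopy equivalent to some $S^n$. We write $\Z_m$ for the cyclic group of order $m$.

Smith theory says that an action of a $p$-group on a sphere looks homologically like a representation. Its converses ask which fixed point data occur. For involutions on $S^6$ with 3-dimensional fixed point set, Olbermann \cite{Ol} gave a complete answer. For groups not of prime power order, even the possible dimensions of the fixed point sets are not known. The model result concerns free actions. By Milnor \cite{Mi} and Madsen, Thomas and Wall \cite{MTW}, a group acts freely on some sphere if and only if all its subgroups of order $p^2$ and $2p$, $p$ prime, are cyclic. Many such groups have no free linear action.

The homotopy theory of non-free actions was developed by tom Dieck and Petrie \cite{tDP}. The case next to the free one is that of {\em rank one isotropy}, where no subgroup $\Z_p\times\Z_p$ has a fixed point. Hambleton, Pamuk and Yal\c c\i n \cite{HPY} constructed such an action of $S_5$ on a finite complex homotopy equivalent to a sphere, and asked for a smooth one. Hambleton and Yal\c c\i n \cite{HY1,HY2} constructed finite complexes for many other groups of rank two, with smooth actions as their stated aim. See also their recent survey \cite{HY3}.

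\bigskip

A sphere $\Sigma$ with a $G$-action is {\em semilinear} if every fixed point set $\Sigma^H$ is a sphere or empty. Its dimension function is $H\mapsto\dim\Sigma^H+1$, where $\dim\emptyset=-1$. We call a function $d$ on the subgroups of $G$ {\em stably smooth} if infinitely many of its multiples are dimension functions of semilinear spheres. We call it {\em linear on $L\le G$} if a positive multiple of its restriction to the subgroups of $L$ has the form $H\mapsto\dim V^H$ for a real representation $V$ of $L$.

\begin{defi}
A dimension function with gaps consists of a set $\cK\ni 1$ of subgroups of $G$, closed under conjugation and intersection, and a conjugation invariant function $d:\cK\to\Z_{>0}$ such that
$$2d(K')<d(K)\quad\text{for all }K<K'\text{ in }\cK.$$
If a subgroup $H$ lies in a member of $\cK$, we denote the smallest such member by $\bar H$ and put $d(H)=d(\bar H)$. Otherwise we put $d(H)=0$.
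\end{defi}

Thus $\cK$ is the intended set of isotropy groups. Let $\cD$ be the class of groups which are either elementary (the product of a cyclic group and a $p$-group) or 2-hyperelementary (with a cyclic normal subgroup of 2-power index). Our main result is:

\begin{thm}\label{main}
Let $d$ be a dimension function with gaps on a finite group $G$. Assume that $d$ is linear on every subgroup $L$ which has a normal subgroup $K$ with $d(K)>0$ and $L/K\in\cD$. Then for all sufficiently divisible $k$ there is a semilinear $G$-sphere with dimension function $kd$.
\end{thm}

For $\cK=\{1\}$ this is the existence theorem of \cite{MTW}, since the groups in $\cD$ which satisfy the $p^2$- and $2p$-conditions have free linear actions. As in \cite{MTW}, the main tool is Dress induction. It was brought into equivariant surgery by Dovermann and Petrie \cite{DP2}, and non-linear semilinear spheres for particular groups were constructed for example in \cite{tDL}. The difficulty in general is that surgery on one stratum destroys the comparison with the linear models which is needed on the next. We deal with this by carrying along a whole simplicial family of bordisms to the linear models.

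\bigskip

Part of the linearity hypothesis is necessary (proposition \ref{nec}). For simple groups this leads to a complete answer.

\begin{thm}\label{simple}
A non-abelian finite simple group has a stably smooth dimension function with rank one isotropy if and only if it is one of
$$PSL_2(p)\ \ (p\ge7\text{ prime},\ p\equiv3\bmod4),\qquad PSL_2(5),\qquad PSU_3(3),\qquad PSU_3(4).$$
The group $S_5$ has no such function.
\end{thm}

For $p\ge11$ the group $PSL_2(p)$ has no linear action with rank one isotropy, because by its character table a four-group fixes a non-zero vector in every irreducible representation. The corresponding list for complexes with isotropy of prime power order \cite[Theorem C]{HY1} contains all $PSL_2(p)$ and $PSL_2(p^2)$. So the smooth and the homotopy problem have different answers.

The negative statement about $S_5$ concerns multiples of a fixed function. It leaves room for an action in which one fixed point set is very small, and such an action exists.

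\begin{thm}\label{S5}
There is a semilinear action of $S_5$ on a homotopy $17$-sphere whose non-trivial isotropy groups are the cyclic subgroups of order $4$, $5$ and $6$. Their fixed point sets are $S^5$, $S^1$ and $S^5$ respectively.
\end{thm}

This answers the question of \cite{HPY}. No linear action of $S_5$ has rank one isotropy. The proof follows the plan of \cite{Ol}: we prescribe a neighbourhood of the singular set, find a nullbordism of its boundary, and do surgery on the nullbordism.

\begin{remark}
We do not identify the smooth structures of the spheres obtained. We do not claim that the hypotheses of theorem \ref{main} are necessary in general. In view of theorem \ref{S5}, simple groups not listed in theorem \ref{simple} may still act on some sphere with rank one isotropy.
\end{remark}

\section{Preliminaries}
\subsection{Equivariant surgery}\label{surg}

Let a group $W$ act on a compact oriented manifold $M$ of dimension $m\ge6$, preserving the orientation. Let $f:(M,\partial M)\to(Y,\partial Y)$ be a $W$-map of degree one to a $W$-pair of finite homotopy type, whose underlying pair is a Poincar\'e pair with $Y$ simply-connected. We assume:
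\begin{itemize}
\item $TM$ is stably identified with the pullback of a virtual $W$-vector bundle on $Y$;
\item $f$ is a homotopy equivalence on the boundary and on the fixed point sets of all non-trivial subgroups;
\item the action is free outside an invariant subcomplex $Z$ with $2\dim Z+2<m$.
\end{itemize}
Then the kernel $K(f)$, the homotopy fibre of $C_*(M)\to C_*(Y)$, is equivalent to a finite free $\Z W$-complex. By general position Wall's constructions \cite{Wa1} take place in $M\setminus Z$. They give an obstruction $\theta(f)\in L^h_m(\Z W)$ with the usual properties \cite{DP1,LM}:
\begin{itemize}
\item[(S1)] If $\theta(f)=0$, surgeries on free orbits of spheres in the interior of $M\setminus Z$ turn $f$ into a homotopy equivalence.
\item[(S2)] $\theta$ commutes with restriction to subgroups.
\item[(S3)] $\theta$ is additive when maps are glued along equivalences. It vanishes on equivalences, and on the boundary of a map which satisfies all the above assumptions except the one on the boundary.
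\item[(S4)] If $f$ is an equivalence, every element of $L^h_{m+1}(\Z W)$ is the obstruction of the trace of surgeries in $M\setminus Z$ which lead to another equivalence.
\end{itemize}

We apply this to fixed point sets. Let $\xi$ be a $G$-vector bundle over $X$. A {\em normal map} is a $G$-map $f:M\to X$ with a $G$-isomorphism $TM\oplus\R^a\cong f^*\xi\oplus\R^b$, where $G$ acts trivially on $\R^a$ and $\R^b$. In particular the normal bundle of $M^K$ is identified with $f^*(\xi/\xi^K)$ without stabilization. Hence a surgery on $f^K$, along a sphere of points with stabilizer exactly $K$, extends to a $G$-surgery on $f$. It changes only fixed point sets of groups which are subconjugate to $K$.

\subsection{Induction}\label{indu}

We use two kinds of Mackey functors $\cM$ on the subgroups $D$ of a group $W$. The first is $L^h_m(\Z D)$. The second is the bordism group of closed free $m$-dimensional $D$-manifolds with a $D$-map to a fixed $W$-space, and a stable isomorphism of the tangent bundle with the pullback of a fixed virtual $W$-bundle. For the second kind, restriction to a subgroup of index prime to $p$ is injective at $p$, and induction from it is surjective at $p$.

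We regard the empty set as a simplex of dimension $-1$, with stabilizer $W$. Let $(J,A)$ be a pair of finite simplicial $W$-complexes with an invariant ordering of the vertices of each simplex. We allow $A$ to contain no simplex at all, not even the empty one. A $j$-cochain in $C^*_W(J,A;\cM)$ is an equivariant function $\sigma\mapsto c(\sigma)\in\cM(W_\sigma)$ on the $j$-simplices of $J$ which vanishes on $A$.

\begin{lem}\label{exact}
If the chain complex of $(J^D,A^D)$ is acyclic in degrees $\le r$ for all subgroups $D\in\cD$ of $W$, then so is $C^*_W(J,A;\cM)$.
\end{lem}
Proof: Let $T$ be the union of the orbits $W/D$ with $D\in\cD$. Then $\cM(-)$ is a natural retract of $\cM(T\times-)$. For $L$-groups this is Dress's theorem \cite{Dr2}: they are modules over the equivariant Witt ring, for which induction from $\cD$ is surjective. For bordism groups, take an integral combination $a$ of the orbits $W/P$, $P$ a Sylow subgroup, of cardinality one. Multiplication by $1-a$ lowers the skeletal filtration, so it is nilpotent. Thus multiplication by $a$ is invertible, and it factors through $\cM(T\times-)$.

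So our complex is a retract of $\bigoplus_DC^*_D(J,A;\cM)$. The class $\cD$ is closed under subgroups. Hence the chain complex of $(J,A)$ over the orbit category of $D$ is a complex of projectives which is acyclic in degrees $\le r$, and the claim follows. \qed

\section{Construction of semilinear spheres}

Let $d$ be as in theorem \ref{main}. Let $\cI$ be the family of subgroups with $d(H)>0$, and $\cF\supseteq\cI$ the family of subgroups $L$ named in the theorem. Both are closed under subgroups. For a prime $p$ let $O^p(L)$ be the smallest normal subgroup of $L$ of $p$-power index, and put
$$\cI_p=\{L\mid O^p(L)\in\cI\},\qquad\text{so that}\quad\cI\subseteq\cI_p\subseteq\cF.$$
Let $N$ be the number of conjugacy classes in $\cI$, let $S=\coprod_{L\in\cF}G/L$, and let $J$ be the join of $N+2$ copies of $S$. Then $J^L$ is $N$-connected for all $L\in\cF$.

\subsection{The homotopy type}

\begin{lem}
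There is a finite-dimensional $G$-CW complex $B\supseteq J*S$ with isotropy groups in $\cF$ such that $B^K$ is contractible for all $K\in\cI$.
\end{lem}
Proof: This is the familiar converse to Smith theory. We go through the conjugacy classes of groups $L\in\bigcup_p\cI_p$ by decreasing order. We attach cells of type $G/L$ to make $B^L$ acyclic mod $p$ whenever $L\in\cI_p$, and contractible if $L\in\cI$.

Put $W=N_G(L)/L$. First make $B^L$ $m$-dimensional and $(m-1)$-connected for some $m\ge2$, and let $Q=H_m(B^L)$. Suppose $L\in\cI_p$. The preimage of a non-trivial $p$-subgroup of $W$ lies in $\cI_p$, so its fixed point set is already acyclic mod $p$. Hence the singular set of a non-trivial Sylow $p$-subgroup of $W$ is acyclic mod $p$. Therefore $Q/p$ has finite projective dimension over $\Z_p[W]$, and is projective.

If $L\in\cI$, this holds for all $p$, so the free abelian group $Q$ is projective over $\Z W$. After wedging with infinitely many free orbits of $m$-spheres it is free, and we kill a basis by $(m+1)$-cells. If $L\notin\cI$, let $r$ be the product of the finitely many primes with $L\in\cI_p$. We argue in the same way with $Q/r$, attaching cells along lifts of a basis. \qed

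\bigskip

For $L\in\cF$, complexify a representation given by the hypothesis and add up its Galois conjugates. After taking multiples we obtain complex representations $V_L$ with rational characters which all realize the same multiple of $d$. A rational character is determined by the fixed point dimensions of cyclic subgroups. So the $V_L$ are compatible with restriction and conjugation, up to isomorphism. By L\"uck and Oliver \cite[Theorem 2.7]{LO}, a multiple of such a compatible family is the family of fibres of a complex $G$-vector bundle $\xi$ over the finite-dimensional complex $B$. Thus for some $k$
$$\dim_\R\xi_b^H=kd(H)\quad\text{for all }b\in B^H.$$

Let $X=S(\xi)$. We denote the pullback of $\xi$ to $X$ again by $\xi$. Then $X^H\simeq S^{kd(H)-1}$ for $H\in\cI$, and $X^H$ is empty otherwise. The normalizer of $H$ preserves the complex orientation of $X^H$.

The finiteness obstruction of a finite-dimensional $G$-complex whose fixed point sets are empty or homotopy equivalent to odd-dimensional spheres lies in a finite group, and it is additive under joins (\cite[\S7]{tDP}; see also \cite[\S20]{Lu}). The natural map $S(\xi\oplus\xi')\to S(\xi)*S(\xi')$, for $\xi'$ a multiple of $\xi$, is an equivalence on all fixed point sets. So after replacing $\xi$ by any sufficiently divisible multiple, we may assume that $X$ has finite $G$-homotopy type and that $k>N+6$.

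\subsection{Systems of normal maps}

We embed $J*S$ in a representation, and extend $\xi$ to a smooth bundle over an invariant open neighbourhood which retracts to $J*S$. Let $E$ be the sphere bundle of this extension, and $E_\sigma$ its part over a simplex $\sigma$. We write $C\sigma$ for the cone on $\sigma$.

\begin{defi}
A system of length $\ell$ assigns to every simplex $\sigma$ of $J$ with $-1\le\dim\sigma\le\ell$ a compact $G_\sigma$-manifold with corners $M_\sigma$ of dimension $kd(1)+\dim\sigma$, and a normal $G_\sigma$-map $f_\sigma:M_\sigma\to X$. These data are equivariant in $\sigma$. The proper faces of $M_\sigma$ correspond to those of $C\sigma$: they are the $M_\tau$ for $\tau\subsetneq\sigma$ and the $E_\tau$ for $\emptyset\ne\tau\subseteq\sigma$. The map $f_\sigma$ restricts to $f_\tau$ on $M_\tau$, and to the tautological normal map on $E_\tau\subset X$.
\end{defi}

Thus $M_\emptyset$ is a closed $G$-manifold. For a vertex $v$ the manifold $M_v$ is a $G_v$-bordism from $M_\emptyset$ to a linear sphere, and the higher $M_\sigma$ compare these bordisms.

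\begin{lem}\label{start}
There is a system of length $N$.
\end{lem}
Proof: By \cite{Dr1}, the characteristic function of $\cI_p$ is the function of marks of an idempotent in the $p$-local Burnside ring of $G$. Clearing denominators and combining different primes, we find a virtual $G$-set whose marks are $1$ on $\cI$ and $0$ outside $\cF$. Subtract it from a point and write the result as $S^+-S^-$. Here $S^+$ contains a fixed point $*$, all other points of $S^\pm$ have stabilizers in $\cF$, and $S^+\cong S^-$ as $K$-sets for every $K\in\cI$.

The isotropy groups of $E$ lie in $\cI$. So there are invariant open sets $U_1,\dots,U_r\subset E$ with isomorphisms $U_i\times S^+\cong U_i\times S^-$ of $G$-coverings, and invariant smooth functions $\rho_i\ge0$ supported in $U_i$, such that $\max_i\rho_i\ge1$ at every point over $J$. For $c\in(0,1)^r$ consider
$$Y_0=\{(x,t,y)\in E\times[0,1]\times\R^r\mid y_i^2+t\rho_i(x)=c_i\text{ for all }i\}.$$
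By Sard's theorem we can choose $c$ such that these equations are transversal over every simplex of $J$. They trivialize the normal bundle equivariantly.

If $y_i=0$, then $x\in U_i$. Hence there is a $G$-covering of $Y_0$ with fibre $S^+$ over $\{y_i\ge0\}$ and fibre $S^-$ over $\{y_i\le0\}$. Let $Y$ be the fibre product of these $r$ coverings, and $Y_\sigma$ its part over $\sigma$. The projection $Y_\sigma\to E_\sigma\subset X$ is a normal map. At $t=1$ the manifold $Y_\sigma$ is empty. At $t=0$ it is
$$E_\sigma\times(S^+\sqcup S^-)^r=E_\sigma\sqcup(E_\sigma\times a),$$
where $a$ is the complement of $(*,\dots,*)$. The bundle data are tautological on $E_\sigma$, and tautological up to sign changes in $\R^r$ on the other components.

The stabilizers of $a$ lie in $\cF$, so there is a $G$-map $\alpha:a\to S$. Map $C\sigma\times a$ to $J*S$ by sending $C\sigma\times\{s\}$ to the simplex $\sigma*\alpha(s)$. The pullback of $E$ under this map has $E_\sigma\times a$ as a face. We give it the matching bundle data and glue it to $Y_\sigma$ along this face. The result is $M_\sigma$. \qed

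\bigskip

For any system we choose compatible invariant face-preserving maps $M_\sigma\to C\sigma$. Let $K\in\cI$ and $\sigma\in J^K$. The bundle data orient $M_\sigma^K$ and show that all its components have dimension $kd(K)+\dim\sigma$. The map
\begin{equation}\label{problem}
M_\sigma^K\to X^K\times C\sigma
\end{equation}
has degree one. For $\sigma\ne\emptyset$ this is seen on the face $E_\sigma^K$, and for $\sigma=\emptyset$ it follows from the bordism $M_v^K$.

A normal $G_\sigma$-bordism of $M_\sigma$ relative to its boundary gives a new system by the usual extension of bordisms. One glues its product with a simplex to every $M_\rho$ with $\rho\supset\sigma$, and does the same for all translates of $\sigma$. We will use this without further mention.

\subsection{Surgery on a system: proof of theorem \ref{main}}

We call a system {\em good at $K$} if $M_\sigma^K\to X^K$ is a homotopy equivalence for all its simplices $\sigma\in J^K$. This depends only on the conjugacy class of $K$. It is automatic for $K\notin\cI$, since then both spaces are empty.

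\begin{pro}\label{step}
Let $K\in\cI$, and consider a system of length $\ell$, $1\le\ell\le N$, which is good at all subgroups of larger order than $K$. Then there is a system of length $\ell-1$ which is good at $K$, and in which the fixed point sets of all groups not subconjugate to $K$ are unchanged.
\end{pro}
Proof: Let $W=N_G(K)/K$. For $\sigma\in J^K$ put $K_\sigma=G_\sigma\cap\bar K$. The simplices with $K_\sigma\ne K$ form a $W$-subcomplex $A$ of $J^K$. It contains no simplex if $K=\bar K$, and it contains $\emptyset$ otherwise.

Let $D\in\cD$ be a subgroup of $W$, with preimage $\tilde D$. Then $\tilde D$ normalizes $\bar K$, and $\tilde D\bar K/\bar K$ is a quotient of $D$. So $\tilde D\bar K\in\cF$. In particular $(J^K)^D=J^{\tilde D}$ is $N$-connected. The complex $A^D$ is the union of the $N$-connected complexes $J^{\tilde DK'}$, where $K<K'\le\bar K$ and $\tilde D$ normalizes $K'$. This collection is closed under intersection. By the Mayer-Vietoris sequence and lemma \ref{exact}, the complexes
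\begin{equation}\label{acyclic}
C^*_W(A;\cM)\quad\text{and}\quad C^*_W(J^K,A;\cM)
\end{equation}
are acyclic in degrees $\le N$.

\medskip
{\em Step 1: the simplices in $A$.} For $\sigma\in A$ the manifold $M_\sigma^{K_\sigma}$ is connected by assumption, and it has the dimension of $M_\sigma^K$. So it is a component of $M_\sigma^K$, and it maps to $X^K$ by an equivalence. We have to remove the union $R_\sigma$ of the other components.

For a face $\tau$ of $\sigma$ we have $M_\tau^{K_\sigma}=M_\tau^{K_\tau}$, as both are connected and of the same dimension. Also $E_\sigma^K=E_\sigma^{K_\sigma}$. Hence the faces of $R_\sigma$ are just the $R_\tau$. If a point of $M_\sigma^K$ has stabilizer $H\ne K$, then for the same reason it is fixed by $G_\sigma\cap\bar H\supseteq K_\sigma$, and so it does not lie in $R_\sigma$. Thus $W_\sigma$ acts freely on $R_\sigma$.

Let $-1\le j\le\ell-1$, and assume $R_\tau=\emptyset$ for all $\tau\in A$ with $\dim\tau<j$. For $j$-simplices $\sigma\in A$ the manifolds $R_\sigma$ are then closed. They define a cochain with values in the bordism groups of free manifolds over $(X^K,\xi^K)$. The manifolds $R_\rho$ with $\dim\rho=j+1$ show that it is a cocycle. By (\ref{acyclic}) it is the coboundary of a cochain $\tau\mapsto[R'_\tau]$.

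Let $\nu$ denote pullbacks of $\xi/\xi^K$. For $\dim\tau=j-1$, induce the disk bundle $D(\nu)$ over $-R'_\tau$ from $N_{G_\tau}(K)$ to $G_\tau$, and add it to $M_\tau\times[0,1]$. This is a normal bordism from $M_\tau$ to its union with an induced sphere bundle, and the latter has no $K$-fixed points. After this change every $R_\sigma$ with $\dim\sigma=j$ bounds a free manifold $R''_\sigma$ over $(X^K,\xi^K)$. Attach the induced disk bundle $D(\nu)$ over $R''_\sigma$ to $M_\sigma\times[0,1]$ along a tubular neighbourhood of $G_\sigma R_\sigma\times\{1\}$. This normal bordism removes $R_\sigma$. By induction on $j$ we obtain $R_\sigma=\emptyset$ for all $\sigma\in A$ of dimension $\le\ell-1$.

\medskip
{\em Step 2: the remaining simplices.} Let $\sigma\in J^K\setminus A$. If $K<H\le G_\sigma$, then $H\not\le\bar K$, so $2d(H)<d(K)$. Since $k>N+6$, the union $Z$ of these $M_\sigma^H$ satisfies $2\dim Z+2<\dim M_\sigma^K$. The system is good at every such $H$. Hence section \ref{surg} applies to (\ref{problem}) as soon as this map is an equivalence on the boundary.

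Let $-1\le j\le\ell-1$, and assume that $M_\tau^K\to X^K$ is an equivalence for all $\tau\in J^K$ with $\dim\tau<j$. For a $j$-simplex $\sigma\notin A$ we get an obstruction
$$\theta(\sigma)\in L^h_{kd(K)+j}(\Z W_\sigma).$$
For $\sigma\in A$ the map is already an equivalence, and we put $\theta(\sigma)=0$. By (S2) and (S3), applied to the $(j+1)$-simplices outside $A$, the cochain $\theta$ is a cocycle. By (\ref{acyclic}) it is the coboundary of a cochain $\varphi$ which vanishes on $A$. For $j=-1$ this means $\theta=0$.

Use (S4) to realize $-\varphi(\tau)$ by surgeries on $M_\tau$, for the $(j-1)$-simplices $\tau\notin A$. The maps $M^K_\tau\to X^K$ remain equivalences, and by additivity all $\theta(\sigma)$ become zero. Now (S1) makes (\ref{problem}) an equivalence for all $j$-simplices. Induction on $j$ finishes the proof, because all modifications took place near points whose stabilizer is conjugate to $K$. \qed

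\bigskip

Start with lemma \ref{start}, and apply proposition \ref{step} to the $N$ conjugacy classes in $\cI$ by decreasing order. In the resulting system $M_\emptyset$ is a closed $G$-manifold, and $M_\emptyset^H\simeq X^H$ has dimension $kd(H)-1$ for every $H$. This proves theorem \ref{main}.

\section{Simple groups with rank one isotropy}
\subsection{Necessary conditions}

The following relation holds for every representation. Relations of this kind for actions on spheres go back to Montgomery and Yang \cite{MY} and Bauer \cite{Ba}. We prove the form which we need.

\begin{pro}\label{nec}
Let $d$ be stably smooth. Let $L=C\rtimes Z\le G$, where $C$ has odd prime order and the cyclic group $Z$ acts faithfully on $C$. Then
\begin{equation}\label{rel}
d(1)-d(C)=|Z|\,(d(Z)-d(L))
\end{equation}
in each of the following cases:
\begin{itemize}
\item[(a)] $|Z|=2$;
\item[(b)] $|Z|$ is prime and $d(C)>0$;
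\item[(c)] $|Z|=4$, $d(C)>0$, $d(Z)>0$ and $d(C\rtimes\Z_2)=0$.
\end{itemize}
\end{pro}
Proof: Let $\Sigma$ realize $kd$, with $k$ large. If $d(L)>0$, we read off (\ref{rel}) from a tangent representation, since $Z$ permutes the non-trivial characters of $C$ freely.

Next suppose $d(L)=0<d(C)$. Then $Z$ acts freely on $\Sigma^C$, and on $\Sigma$ it acts freely or has a fixed point. So there are $Z$-maps $\Sigma\to S(V)$ and $\Sigma^C\to S(U)$ to linear spheres which are homotopy equivalences, with $\dim V^Z=kd(Z)$ and $U^Z=0$. Let $e=\lfloor\frac12\dim\Sigma^C\rfloor$. Choose a $Z$-map from the standard free sphere $S^{2e-1}$ to $\Sigma^C$. It is non-equivariantly nullhomotopic, and we use it to pull back bundles to the lens space $Y=S^{2e-1}/Z$.

By \cite{At}, applied to $\Sigma\times_ZS^{2e-1}$ and $\Sigma^C\times_ZS^{2e-1}$, the bundles $T\Sigma$ and $T\Sigma^C$ become stably fibre homotopy equivalent to $V$ and $U$. Let $\nu$ be the normal bundle of $\Sigma^C$. The $C$-eigenbundles of $\nu\otimes\C$ are permuted freely by $Z$ and are trivial on $S^{2e-1}$. So $2\nu$ becomes $2j\,\R[Z]$, where $j=k(d(1)-d(C))/|Z|$. Thus
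$$x=2V-2U-2j\,\R[Z]$$
is $J$-trivial on $Y$. Let $q$ be the prime dividing $|Z|$. We have $K(Y)=R(Z)/I^e$, with $I$ the augmentation ideal. Adams's theorem $J'=J''$ \cite{Ad} gives
$$x\otimes\C\ \in\ I^e+\sum_{(g,q)=1}(\psi^g-1)R(Z).$$
The function $y\mapsto\dim y^Z$ vanishes on the sum, and $I^{|Z|}\subseteq qR(Z)$. Hence $\dim x^Z=2(kd(Z)-j)$ is divisible by $q^{\lfloor e/|Z|\rfloor}$. The first number is proportional to $k$, and the second grows exponentially in $k$. So $kd(Z)=j$, which is (\ref{rel}).

Finally let $|Z|=2$ and $d(C)=0$. Then $n=\dim\Sigma$ is odd, $d(Z)<d(1)$, and $d(Z)>0$ by \cite{Mi}. Suppose that $d(1)\ne2d(Z)$, and put $r=\dim\Sigma^Z$. Let $Q$ be the complement of a tubular neighbourhood of $\Sigma^Z$, and $Q'$ the complement of all its translates, which we may take to be disjoint. Then $M=Q'\cup_\partial(L\times_ZQ)$ is a closed free $L$-manifold. By Alexander duality and the Mayer-Vietoris sequence, its mod 2 homology is $\Z_2$ in degrees $0$ and $n$, is $\Z_2[L/Z]$ in degrees $r+1$ and $n-r-1$, and is zero otherwise. So its semicharacteristic is $[\Z_2]+[\Z_2[L/Z]]$ modulo $2$ in the Grothendieck group of $\Z_2[L]$-modules. But by Lee and Stong \cite{Lee,St} the semicharacteristic of a closed free $L$-manifold is induced from $Z$ modulo $2$, hence a multiple of $[\Z_2[L/Z]]$. This is a contradiction. \qed

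\subsection{Proof of theorem \ref{simple}}

{\em Existence.} The groups $PSL_2(5)$, $PSU_3(3)$ and $PSU_3(4)$ act linearly with rank one isotropy, by their irreducible complex representations of degree $3$, $6$ and $12$.

Let $G=PSL_2(p)$ with $p\equiv3\bmod4$ and $p\ge7$. Let $\cK$ consist of the trivial group and the tori, that is, the cyclic subgroups of order $(p\pm1)/2$. Distinct tori intersect trivially. Put $d(1)=3$, and $d(T)=1$ for all tori $T$. This is a dimension function with gaps. A Sylow $p$-subgroup is its own centralizer and has a normalizer of odd order. So every group in $\cF$ either has order $p$ or lies in the dihedral normalizer of a torus. On the former, a multiple of $d$ is realized by a free representation. On the latter, $d$ is realized by the embedding into $SO(3)$. Thus theorem \ref{main} applies.

\bigskip

{\em Non-existence.} Let $d$ be stably smooth with rank one isotropy, and rescale it so that $d(1)=1$. The actions are effective. By Smith theory $G$ contains no $\Z_p^3$. The simple groups with this property are among $PSL_2(p)$, $PSL_2(p^2)$, $PSL_3(p)$, $PSU_3(p)$ for odd primes $p$, and $PSU_3(4)$, $A_7$, $M_{11}$; see \cite{AS}.

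Borel's formula says that the values of $d$ on the $p+1$ subgroups of order $p$ in a group $\Z_p\times\Z_p$ add up to $1$. In each of our groups all involutions $t$ are conjugate, so $d(t)=1/3$. We also note:
\begin{itemize}
\item[$(*)$] If $u$ has order $4$ and lies in a dihedral group $D$ of order $8$, then $d(u)=d(u^2)$.
\end{itemize}
This is Borel's formula for $D/\langle u^2\rangle$ acting on $\Sigma^{u^2}$, where two of the three involutions have no fixed points.

In $PSL_2(p^2)$ every subgroup $C$ of order $p$ is inverted by an involution. Proposition \ref{nec}(a) gives $d(C)\ge1/3$. As $p+1\ge4$, this contradicts Borel's formula. The groups $A_7$ and $M_{11}$ contain $A_6=PSL_2(9)$ and are excluded too.

In $PSL_3(p)$ and $PSU_3(p)$ a Sylow $p$-subgroup $P$ is extraspecial of order $p^3$ and exponent $p$. Its centre $C$ consists of transvections. The group $P/C\cong\Z_p\times\Z_p$ acts freely on $\Sigma^C$, so $d(C)=0$. This excludes $PSL_3(p)$, which contains a group $\Z_p\times\Z_p$ of transvections. In $PSU_3(p)$ with $p\ge5$, let $t$ be the central involution of a subgroup $SU_2(p)\cong SL_2(p)$. By $(*)$ an element of order $4$ of this subgroup acts trivially on $\Sigma^t$. Hence so does its normal closure $SL_2(p)$, which contains transvections. This is again a contradiction.

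It remains to treat $PSL_2(p)$ with $p\equiv1\bmod4$ and $p>5$. Let $C\rtimes T$ be a Borel subgroup and $t\in T$ the involution. Choose $Z\le T$ of order $4$ or of odd prime order $q$, and put $Z'=Z\langle t\rangle$. Then $d(Z')=d(t)=1/3$. For $|Z|=4$ this is $(*)$. For $|Z|=q$ it is proposition \ref{nec}(a) for the action of $Z\rtimes\langle w\rangle$ on $\Sigma^t$, where the involution $w$ inverts $T$ and has no fixed points on $\Sigma^t$.

A point fixed by $C$ and $t$ would therefore be fixed by $Z'$. Its tangent space would contain a regular representation of $Z'$, contradicting $d(Z')=d(t)$. So $d(C\langle t\rangle)=0$, and (a) gives $d(C)=1/3$. If $|Z|=4$, then (c) gives $2/3=4/3$. If $|Z|=q$, then (b) gives $d(CZ)=d(Z)-\frac{2}{3q}$. On the other hand, $\Sigma^{CZ}$ is a $t$-invariant sphere in $\Sigma^Z\setminus\Sigma^{Z'}$. So $d(CZ)\le d(Z)-\frac13$ by Alexander duality and the Borsuk-Ulam theorem. Both cases are impossible.

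The argument for $|Z|=4$ applies without change to $\Z_5\rtimes\Z_4\le S_5$, where $t$ is a double transposition. This proves theorem \ref{simple}.

\section{An action of $S_5$}

Now let $G=S_5$. We use the following subgroups:
\begin{itemize}
\item $\Gamma_1=S_4$, with its representation $R_1$ as the rotation group of a cube;
\item $\Gamma_2=S_{\{1,2\}}\times S_{\{3,4,5\}}$, with its representation $R_2$ as the rotation group of a hexagonal prism;
\item the four-group $\Gamma_0=\Gamma_1\cap\Gamma_2$;
\item $F=C\rtimes P$, where $C\cong\Z_5$ and $\Z_4\cong P\le\Gamma_1$.
\end{itemize}
Every hyperelementary subgroup of $G$ is conjugate to a subgroup of $\Gamma_2$, of $F$, or of a Sylow 2-subgroup $D_8$ of $\Gamma_1$. We put $\Sigma_i=S(\C^3\otimes R_i)$ for $i=1,2$. These spheres have dimension $17$.

Let $\rho$ be the standard 4-dimensional representation of $G$ and $\epsilon$ the sign. Let $\chi$ be the virtual real representation underlying the complex one
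$$1-2\epsilon-\rho+2\epsilon\rho+\Lambda^2\rho.$$
The latter has the character values $9,-3,0,3,-1,6$ on elements of order $1,2,3,4,5,6$. So it restricts to $\C^3\otimes R_i$ on $\Gamma_i$.

A {\em framing} of a 17-manifold $M$ with an action of $H\le G$ is a stable $H$-isomorphism $TM\oplus\R\cong\chi$. Here we allow stabilization by arbitrary representations, since all surgeries will be done on the free part. We frame $\Sigma_i$ by a complex linear stable isomorphism. We write $\Omega^\chi_*(BH)$ for the corresponding bordism groups of free manifolds. In this section all bordisms of non-free manifolds are products near the singular set.

\subsection{Reduction to subgroups}

\begin{pro}\label{reduce}
Let $M$ be a closed framed $G$-manifold of dimension $17$ whose singular set has dimension at most $5$. Assume that for every hyperelementary $L\le G$ it is framed $L$-bordant to a sphere $\Sigma_L$. Then it is framed $G$-bordant to a sphere.
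\end{pro}
Proof: By framed surgery we make $M$ 7-connected. Attach finitely many free 9-cells to kill $H_8(M)$. The resulting complex $M'$ has reduced homology only in degrees $9$ and $17$, and $Q=H_9(M')$ is free abelian.

We may take the bordism from $\Sigma_L$ to $M$ to be connected, so that it is built on either end by free handles of index at most $17$. The identity of $\Sigma_L$ extends over it. This gives an $L$-map $M\to\Sigma_L$ of degree one which is a homeomorphism on singular sets, and which extends to $M'$. Its mapping cone shows that $Q$ is stably free over $\Z L$. By hyperelementary induction \cite{Sw}, $Q$ is stably free over $\Z G$. So we can add finitely many free 9- and 10-cells to $M'$ and get a $G$-complex $X\simeq S^{17}$.

The inclusion $M\to X$ has an obstruction $\theta\in L^h_{17}(\Z G)$. This map also extends over the bordism, and gives an equivalence $\Sigma_L\to X$. So $\theta$ restricts to zero on every $L$. By \cite{Dr2} it is zero, and (S1) applies. \qed

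\bigskip

For $D_8$ and $\Gamma_2$ we have linear models. For $F$ there is none, and we have to compute an obstruction.

\subsection{The surgery group of $F$}

Let $L'$ be the cobordism group of based 17-dimensional Poincar\'e complexes over $\Z[\frac12]F$, where all torsions are required to lie in the image of $K_1(\Z F)$. Both quadratic and symmetric finite free Poincar\'e complexes over $\Z F$ define classes in $L'$.

\begin{lem}\label{inj}
The map $L^h_{17}(\Z F)\to L'$ is injective.
\end{lem}
Proof: By the localization sequence with decorations \cite[\S3.7]{Ra}, an element of the kernel is represented by a quadratic Poincar\'e complex $T$ with finite 2-primary homology and $e(T)=0$. Here $e$ is the Euler characteristic in the Grothendieck group of perfect complexes with finite 2-primary homology.

We have $\Z_{(2)}F=\Z_{(2)}P\times M_4(\Z_{(2)})$. The second factor is the endomorphism ring of $\Z_{(2)}[\zeta_5]$, and its involution is adjoint to the unimodular symmetric form $\mathrm{Tr}(x\bar y)$. Accordingly $T=T_0\oplus T_1$, with $e(T_0)=e(T_1)=0$.

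Regard $T_0$ as a complex over $\Z P$. It is null-cobordant there, since $L^h_{17}(\Z[\Z_4])=0$ \cite{Wa2}. Inducing up to $F$ gives a null-cobordant complex $T_0\oplus T_1'$, where $T_1'$ belongs to the second factor and $e(T_1')=0$. So $T$ is cobordant to $T_2=T_1\oplus-T_1'$.

By Morita equivalence $T_2$ corresponds to a quadratic torsion complex over $\Z_{(2)}$. Since $L_{18}(\Q)=0=L_{17}(\Z_{(2)})$, it bounds a torsion complex $Y$. In this dimension duality gives $e(T_2)=2e(Y)$. The Grothendieck group of this factor is $\Z$, so $e(Y)=0$. Hence $Y$ is equivalent to a finite free $\Z F$-complex, and $T_2$ is zero in $L^h_{17}(\Z F)$. \qed

\subsection{Construction of an action of $F$}

Let $\lambda$ be the rotation representation of $P=F/C$ on $\R^2$, and let $V=4\rho\oplus\lambda$, a real $F$-representation of dimension $18$. In $S(V)$ the fixed point set of $C$ is the circle $S^1=S(\lambda)$. It has a neighbourhood $U_5=S^1\times D(4\rho)$ on which $P$ acts freely. The singular set of $P$ in $S(V)$ is not the one we want, and we will exchange it for that of $\Sigma_1$. Let $U_4\subset\Sigma_1$ be a tubular neighbourhood of $\Sigma_1^P=S^5$, invariant under the normalizer of $P$.

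\begin{pro}\label{Fmodel}
There is a framed $17$-sphere $\Sigma_F$ with an $F$-action, whose singular set has the tubular neighbourhood $U_5\sqcup(F\times_PU_4)$, and which is framed $P$-bordant to $\Sigma_1$ relative to $U_4$.
\end{pro}
Proof: We first work with $V$-framings, which are defined like framings but with $V$ in place of $\chi$. Map $U_5$ to $S^1$ by $(z,v)\mapsto z^{5^s}$. This is an $F$-map, so $\partial U_5$ has a class in the finite group $\Omega^V_{16}(EF\times_FS^1)$. Away from $5$ the class is detected on $P$, where $U_5$ is a nullbordism. At $5$ it is detected in
$$\Omega^V_{16}(BC\times S^1)=\Omega^V_{16}(BC)\oplus\Omega^V_{15}(BC).$$
The first component vanishes, because $\partial U_5$ bounds the complement of $U_5$ in $S(V)$. The second is divisible by $5^s$. So for large $s$ the class is zero. We obtain a closed $V$-framed $F$-manifold $N\supset U_5$ with an $F$-map to $S^1$, on which the action is free outside $U_5$.

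The inclusion $P\le F$ is a mod 2 homology equivalence. So by adding a closed free manifold we can arrange that the class of $N$ in $\Omega^V_{17}(S^1/P)$ has odd order. Now
$$M_0=N\sqcup(F\times_PS(V))$$
agrees with $S(V)$ near the singular set. Their difference lies in $\Omega^V_{17}(BF)$. On $P$ it restricts to the class of $N$, so it has odd order. We cancel it by adding to $N$ a manifold of odd order induced from $C$. Such a manifold maps to $S^1$. Thus we may assume that $M_0$ is $F$-bordant to $S(V)$.

The virtual representation $\chi-V$ of $F$ is inflated from $P$, where it equals $2-4\epsilon+\lambda$. It is orientable, hence stably trivial over $S^1/P$. A trivialization turns the $V$-framing of $N$ into a framing. So
$$M_1=N\sqcup(F\times_P\Sigma_1)$$
is a framed $F$-manifold with the required singular set. The group $\Omega^\chi_{17}(BP)$ is a 2-group, since the stable stem $\pi^s_{17}$ is. Hence $N$ is zero in it, and $M_1$ is framed $P$-bordant to $\Sigma_1$. It remains to turn $M_1$ into a sphere by framed surgery.

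\medskip

We work in the derived category of $\Z F$. As in proposition \ref{reduce}, the bordism gives a degree one map $f_0:M_0\to S(V)$ which is a homeomorphism on singular sets. Its kernel $K(f_0)$ is a finite free symmetric Poincar\'e complex, and the kernel of the bordism is a null-cobordism of it. Both Sylow subgroups of $F$ fix non-zero vectors in $V$, so the Euler class of $V$ vanishes and $C_*(S(V))\simeq\Z\oplus\Z[17]$.

Since $P$ has fixed points on $\Sigma_1$, also $C_*(\Sigma_1)\simeq\Z\oplus\Z[17]$ over $\Z P$. So there is an equivalence $C_*(\Sigma_1)\simeq C_*(S(V))$ over $\Z P$ which preserves augmentations and fundamental classes. After inverting $2$ it preserves the symmetric structures, for then the homology is projective and they are determined by the pairing on homology. Induction to $F$, together with the identity of $C_*(N)$, gives an equivalence
$$h:C_*(M_1)\to C_*(M_0)$$
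over $\Z F$ which preserves the symmetric structures after inverting $2$.

The map $f_{0*}h:C_*(M_1)\to\Z\oplus\Z[17]$ consists of the augmentation and a class $\omega\in H^{17}_F(M_1;\Z)$ of degree one. We realize it geometrically. Attach finitely many free cells of dimension at most $17$ to $M_1$ to get a 16-connected complex $X'$. The class $\omega$ extends to $X'$, since $H^{18}_F(X',M_1)=0$. Let $Q$ be the kernel of $\omega:H_{17}(X')\to\Z$. The exact triangle
$$K(f_0)\to Q[17]\to C_*(X',M_1)$$
shows that the lattice $Q$ is stably free. We make it free by adding 17-spheres, and kill it by 18-cells. This gives a finite $F$-complex $X\simeq S^{17}$ and a degree one map $f_1:M_1\to X$, for which $h$ induces an equivalence $K(f_1)\simeq K(f_0)$.

The symmetrization of $\theta(f_1)$ is the class of $K(f_1)$, with the structure inherited from $C_*(M_1)$ \cite{Ra}. The equivalence with $K(f_0)$ is defined over $\Z F$ and preserves this structure over $\Z[\frac12]F$. So the image of $\theta(f_1)$ in $L'$ is the class of $K(f_0)$, which is zero. By lemma \ref{inj} we have $\theta(f_1)=0$, and (S1) produces $\Sigma_F$. \qed

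\subsection{Proof of theorem \ref{S5}}

Let $U_6\subset\Sigma_2$ be a $\Gamma_2$-invariant tubular neighbourhood of the fixed 5-sphere of $\Z_6\le\Gamma_2$. The manifolds $U_4$, $U_5$, $U_6$ inherit framings from $\Sigma_1$, $\Sigma_F$, $\Sigma_2$. Induce each of them from the normalizer of its cyclic group to $G$, and let $U$ be the disjoint union. For $H\le G$ let $U_H$ be the union of the components of $U$ which contain points with non-trivial stabilizer in $H$.

Consider closed framed $H$-manifolds together with an embedding of $U_H$ onto a neighbourhood of the singular set, and a homotopy between the two framings of $U_H$. Let $\cN(H)$ be the set of their bordism classes relative to $U_H$. If it is not empty, the finite group $\Omega^\chi_{17}(BH)$ acts on it freely and transitively. This group has $p$-torsion only for $p$ dividing $2|H|$.

Every non-trivial element of $G$ lies in exactly one cyclic subgroup of order $4$, $5$ or $6$. So the components of $U_{\Gamma_i}$ correspond to the rotation axes of $R_i$. Each is a neighbourhood of a subsphere in the same complex representation of its stabilizer in $\Gamma_i$ as the corresponding part of $\Sigma_i$. Any two complex linear isomorphisms of representations are homotopic, so the framings agree up to homotopy. Thus $\Sigma_i$ defines an element of $\cN(\Gamma_i)$, once we choose an identification and a homotopy for each orbit of axes.

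We can make these choices agree on $\Gamma_0$. Fix a unitary $\Gamma_0$-isomorphism $\Sigma_1\cong\Sigma_2$ and a homotopy between the framings. The three axes of $\Gamma_0$ represent the three orbits of axes of $\Gamma_2$. The axis of $(12)$ has stabilizer $\Gamma_0$ in $\Gamma_1$, and for it we transport the inclusion $U_6\subset\Sigma_2$ to $\Sigma_1$. We then complete the choices for $\Sigma_1$, using the inclusion for $U_4$. The other two axes of $\Gamma_0$ have stabilizer $\Gamma_0$ in $\Gamma_2$, and for them we transport the choices from $\Sigma_1$ to $\Sigma_2$. Together with proposition \ref{Fmodel} we now have
\begin{equation}\label{agree}
[\Sigma_2]=[\Sigma_1]\in\cN(\Gamma_0),\qquad[\Sigma_F]=[\Sigma_1]\in\cN(P).
\end{equation}

The inclusions of $\Gamma_1$, $\Gamma_2$ and $F$ in $G$ are homology equivalences mod $2$, $3$ and $5$ respectively. So restriction induces isomorphisms on the corresponding primary parts of $\Omega^\chi_*$. The class of $\partial U$ in $\Omega^\chi_{16}(BG)$ restricts to zero on all three subgroups, hence it is zero and $\cN(G)$ is not empty. Moreover we can choose $[M]\in\cN(G)$ whose restrictions agree with $\Sigma_1$ at $2$, with $\Sigma_2$ at $3$ and with $\Sigma_F$ at $5$.

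Then $[M]=[\Sigma_1]$ in $\cN(D_8)$. The groups $\Gamma_0$ and $P$ are Sylow 2-subgroups of $\Gamma_2$ and $F$. So (\ref{agree}) shows that $[M]=[\Sigma_2]$ in $\cN(\Gamma_2)$ and $[M]=[\Sigma_F]$ in $\cN(F)$. By proposition \ref{reduce}, $M$ is $G$-bordant relative to its singular set to a sphere. This proves theorem \ref{S5}.

\end{document}
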